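\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Exp{\operatorname{Exp}}
\DeclareMathOperator*{\Res}{Res}
\renewcommand\Re{\operatorname{Re}}
\newcommand\ga{\alpha}
\newcommand\gl{\lambda}
\newcommand\gs{\sigma}
\newcommand\eps{\varepsilon}
\newcommand\cT{\mathcal T}
\newcommand\cF{\mathcal F}
\newcommand\cC{\mathcal C}
\newcommand\hmu{\widehat\mu}
\newcommand\hXi{\widehat\Xi}
\newcommand\bX{\overline X}
\newcommand\dd{\,\mathrm d}
\newcommand\intoo{\int_0^\infty}
\newcommand\asto{\overset{\mathrm{a.s.}}{\longrightarrow}}
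\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}

\title[Fluctuations of the independence number]
{Fluctuations of the independence number of some random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janson proved a strong law of large numbers for the independence number of
stopped family trees of Crump--Mode--Jagers processes. Under regularity
assumptions and a spectral gap condition, we prove a central limit theorem,
with strictly positive variance, and a law of the iterated logarithm. The
results cover all linear preferential attachment trees, many nonlinear ones
(including all sublinear power weights), and $m$-ary search trees with
$m\le26$. For every $m\ge27$ we show that the fluctuations are instead
oscillating and of larger order.
\end{abstract}

\maketitle

\section{Introduction}

Let $I(T)$ be the \emph{independence number} of a tree $T$, that is, the
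largest number of pairwise non-adjacent nodes. Janson \cite{J} proved that if
$T_n$ is the family tree of a Crump--Mode--Jagers (CMJ) branching process,
stopped when its size or total weight reaches $n$, then
\begin{equation}\label{lln}
I(T_n)/|T_n|\asto\nu
\end{equation}
for a constant $\nu$ determined by the process. He expressed the hope that
the method could be developed to give a central limit theorem.

Our main result, Theorem~\ref{T1}, gives such a theorem, together with the
exact almost sure rate of convergence in \eqref{lln}. For some $\gamma>0$,
\[
\frac{I(T_n)-\nu|T_n|}{\sqrt{|T_n|}}\dto N(0,\gamma^2),
\qquad
\limsup_{n\to\infty}\frac{\pm(I(T_n)-\nu|T_n|)}{\sqrt{2|T_n|\log\log|T_n|}}
=\gamma\quad\text{a.s.}
\]
Besides moment and smoothness assumptions, this needs a condition of spectral
gap type. Theorem~\ref{T2} relates the condition to the poles of an explicit
meromorphic function, and shows that both conclusions fail if there is a pole
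beyond a critical line. In the boundary case, when the rightmost poles lie on
that line, we prove only an a.s.\ bound $O(n^{1/2+\eps})$.

Sections \ref{SPA}--\ref{Smary} settle every example worked out in \cite{J}.
For $m$-ary search trees we prove that the transition occurs exactly between
$m=26$ and $m=27$. We also verify the spectral gap for a class of nonlinear
preferential attachment trees.

For random recursive trees and binary search trees, the central limit theorem
is due to Dadedzi (see \cite{DW}) and to Fuchs, Holmgren, Mitsche and
Neininger \cite{FHMN}. For linear preferential attachment trees,
Ralaivaosaona and Wagner \cite{RW} have a general central limit theorem for
additive functionals whose toll satisfies a decay condition. For these models
our main contribution is therefore the law of the iterated logarithm. Normal
limits for counts of fixed fringe trees are given in \cite{HJS}, and laws of
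large numbers for additive functionals of split trees in \cite{HIJ}.

For general CMJ processes, the closest work is the central limit theorem of
Iksanov, Kolesko and Meiners \cite{IKM}, for characteristics that depend on a
single individual. It has been extended to finitely many types \cite{KKM} and
to characteristics that depend on a bounded number of generations \cite{BC}.
See also \cite{CCH}, where dependence on the progeny is allowed under other
hypotheses. These theorems concern deterministic times. In our problem the time
is random and the characteristic depends on all generations. Moreover, the
standard preferential attachment tree violates the exponential moment
assumption of \cite{IKM,KKM,BC}. On the other hand, those three papers need
only second moments, while we assume moments of all orders. Laws of the
iterated logarithm are known for Nerman's martingale \cite{IKMlil} and for
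linear functionals of branching Markov processes \cite{As,HY}; we know of none
for the independence number of these trees.

\begin{remark}
The matching number of a tree is $|T|-I(T)$ and its nullity is $2I(T)-|T|$.
Hence the results hold for these too, with variances $\gamma^2$ and
$4\gamma^2$.
\end{remark}

\section{Preliminaries}

We write $\|\cdot\|_q$ for the $L^q$ norm, and a hat for the Laplace transform
of a function or measure on $[0,\infty)$. The letters $C$ and $c$ denote
positive constants that may change from line to line. They may depend on the
model and on fixed parameters such as $q$.

\subsection{Family trees of branching processes}

Our notation follows \cite{J,HJ}. The root is born at time $0$ and has
children at the points $\xi_1\le\xi_2\le\dots$ of a point process $\Xi$ with
$N\le\infty$ points and intensity $\mu:=\E\Xi$. An individual $x$ is born at
time $\gs_x$ and reproduces according to an independent copy $\Xi_x$ of $\Xi$.
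The family tree at time $t$ is $\cT_t$, and $Z_t:=|\cT_t|$. The intensity of
the birth times is $U:=\sum_{k\ge0}\mu^{*k}$.

A \emph{characteristic} $\eta$ is a random function of time, which may depend
on the whole process. We let $\eta_x$ be its copy for the process started by
$x$, and $Z^\eta_t:=\sum_x\eta_x(t-\gs_x)$. Functions of time vanish on
$(-\infty,0)$ unless we say otherwise. We fix a nonnegative c\`adl\`ag
characteristic $\psi$, the \emph{weight}, and let
\[
\tau(n):=\inf\{t:Z_t^\psi\ge n\},\qquad T_n:=\cT_{\tau(n)}.
\]
Our standing assumptions are the following.
\begin{enumerate}
\item[(A1)] $N\ge1$ a.s., and $\E N>1$.
\item[(A2)] $\hmu(\ga)=1$ for some $\ga>0$, and $\hmu(\ga')<\infty$ for some
$\ga'<\ga$.
\item[(A3)] $\mu$ has a density $\mu'$, and $e^{-Ct}\mu'(t)\in L^r(0,\infty)$
for some $C$ and $r>1$.
\item[(A4)] $\hXi(\ga)=\sum_ie^{-\ga\xi_i}$ has finite moments of all orders.
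\item[(A5)] $Z_t^\psi/Z_t$ converges a.s.\ to a constant in $(0,\infty)$.
\end{enumerate}
The assumptions of \cite{J} follow from (A1)--(A3). Condition (A5) holds for
every nontrivial weight with $\E\sup_te^{-\ga't}\psi(t)<\infty$ for some
$\ga'<\ga$, and in particular for bounded weights \cite{N}, \cite[Section 5]{HJ}.

Let $\cF_s$ be generated by the point processes of the individuals born up to
time $s$. Let $\cC_s$ be the set of their children that are born after time
$s$, and put
\[
W_s:=\sum_{x\in\cC_s}e^{-\ga\gs_x},\qquad
\beta:=\intoo te^{-\ga t}\mu(\mathrm dt).
\]
By the renewal theorem and Nerman's theorems \cite{N},
\begin{equation}\label{nerman}
e^{-\ga t}\E Z_t\to\frac1{\ga\beta},\qquad W_t\asto W,\qquad
e^{-\ga t}Z_t\asto\frac W{\ga\beta},
\end{equation}
where $0<W<\infty$ a.s. Together with (A5), this gives
\begin{equation}\label{tau}
\tau(n)-\ga^{-1}\log n\asto\Theta,
\end{equation}
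where $\Theta$ is a constant minus $\ga^{-1}\log W$. Hence $|T_n|/n$ tends
a.s.\ to a positive constant.

We use the \emph{branching property} \cite{Jag} in the following form. Let $L$
be a random set of individuals, none an ancestor of another, such that the
event $\{x\in L\}$ is determined by the point processes of the proper
ancestors of $x$. Condition on the point processes of all individuals that
neither belong to $L$ nor descend from $L$. Then the processes started by the
$x\in L$ are independent copies of the original one. An example is $L=\cC_s$,
given $\cF_s$.

By (A3) and H\"older's inequality, there is $\delta_0\in(0,1)$ such that, for
$t\ge0$ and $0\le h\le1$,
\begin{equation}\label{holder}
\mu[t,t+h]\le Ce^{Ct}h^{\delta_0},\qquad
\P(\cT_{t+h}\ne\cT_t)\le(\mu*U)(t,t+h]\le Ce^{Ct}h^{\delta_0}.
\end{equation}
Also, with $\varrho:=\hmu(2\ga)<1$,
\begin{equation}\label{gen}
\mu^{*k}[0,t]\le e^{2\ga t}\varrho^k.
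\end{equation}

\subsection{Independence numbers}

As in \cite{J}, the \emph{essential} nodes of a finite rooted tree are
determined recursively: they are the nodes without an essential child. Their
number is $I(T)$ \cite[Section 2.2]{J}. Let $\iota(T)$ be the indicator that
the root is essential. The constant in \eqref{lln} is
\[
\nu=\ga\widehat p(\ga),\qquad\text{where } p(t):=\E\iota(\cT_t).
\]
We define, for $t\ge0$,
\begin{gather*}
\phi(t):=\iota(\cT_t)-\nu,\qquad X_t:=Z^\phi_t=I(\cT_t)-\nu Z_t,\\
M(t):=\E X_t=\int_{[0,t]}\bigl(p(t-s)-\nu\bigr)U(\mathrm ds),\qquad
\bX_t:=X_t-M(t).
\end{gather*}
Following the recentering used in \cite{IKM}, let
\begin{equation}\label{zeta}
\zeta(t):=\phi(t)+\sum_iM(t-\xi_i)-M(t)
=\phi(t)+\E\bigl[X_t-\phi(t)\mid\Xi\bigr]-\E X_t.
\end{equation}
Then $\E\zeta(t)=0$ and $\zeta(0)=0$. When we sum over all individuals, the
terms with $M$ telescope, and thus
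\begin{equation}\label{tele}
\bX_t=Z_t^\zeta.
\end{equation}

\subsection{Sums of independent variables}

Let $S$ be a finite sum of independent centred random variables $B_i$, and let
$A_q:=\sum_i\E|B_i|^q$. We use the inequalities of Rosenthal \cite{Ros},
Berry--Esseen, and Fuk--Nagaev \cite{FN}:
\begin{align}
\E|S|^q&\le C\bigl(A_2^{q/2}+A_q\bigr),\qquad q\ge2,\label{ros}\\
\sup_y\bigl|\P(S\le yA_2^{1/2})-\Phi(y)\bigr|&\le CA_3A_2^{-3/2},\label{be}\\
\P(|S|>y)&\le2e^{-cy^2/A_2}+CA_3y^{-3},\qquad y>0.\label{fn}
\end{align}
Here $\Phi$ is the standard normal distribution function.

\section{Main results}

The hypothesis of the main theorem says that the reproduction of the root
alone has a negligible effect on the scale $\sqrt{Z_t}$.

\begin{theorem}\label{T1}
Assume \textup{(A1)--(A5)}, and that there is $\theta\in(0,\ga/2)$ such that
\begin{equation}\label{B}
\bigl\|\E[X_t\mid\Xi]\bigr\|_q=O(e^{\theta t})\qquad\text{for every }q<\infty.
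\end{equation}
Then the constant
\begin{equation}\label{gamma}
\gamma^2:=\ga\intoo e^{-\ga t}\E\bigl[\zeta(t)\bigl(2X_t-\zeta(t)\bigr)\bigr]\dd t
\end{equation}
is finite and strictly positive, and, as $n\to\infty$,
\begin{equation}\label{clt}
\frac{I(T_n)-\nu|T_n|}{\sqrt{|T_n|}}\dto N(0,\gamma^2).
\end{equation}
Moreover, a.s.\ the set of limit points of the sequence
\begin{equation}\label{lil}
\frac{I(T_n)-\nu|T_n|}{\sqrt{2|T_n|\log\log|T_n|}}
\end{equation}
is the interval $[-\gamma,\gamma]$.
\end{theorem}

Like $\nu$, the constant $\gamma$ is the same for all weights. To make
\eqref{B} explicit, suppose that
\begin{equation}\label{mom}
\hXi(\theta_0)\text{ has finite moments of all orders, for some }
\theta_0\in(0,\ga/2).
\end{equation}
Then
\[
G(z):=\frac{\widehat p(z)-\nu/z}{1-\hmu(z)}
\]
is meromorphic for $\Re z>\theta_0$. By the Riemann--Lebesgue lemma, the
denominator has finitely many zeros in each half-plane
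$\Re z\ge\theta_0+\eps$. The only one with $\Re z\ge\ga$ is the simple zero
$\ga$, where the numerator also vanishes. Let $\Lambda$ be the set of poles of
$G$ with real part greater than $\ga/2$.

\begin{theorem}\label{T2}
Assume \textup{(A1)--(A5)} and \eqref{mom}.
\begin{enumerate}
\item[(i)] If $G$ has no pole with $\Re z\ge\ga/2$, then \eqref{B} holds, and
thus Theorem~\ref{T1} applies. In particular, this is the case if $\ga$ is the
only root of $\hmu(z)=1$ with $\Re z\ge\ga/2$.
\item[(ii)] In general, there are random polynomials $P_\gl$, $\gl\in\Lambda$,
with $\E P_\gl(t)e^{\gl t}=\Res_{z=\gl}e^{zt}G(z)$, such that a.s., for every
$\eps>0$,
\[
I(T_n)-\nu|T_n|=\sum_{\gl\in\Lambda}P_\gl(\tau(n))e^{\gl\tau(n)}
+O\bigl(n^{1/2+\eps}\bigr).
\]
\item[(iii)] If $\Lambda\ne\emptyset$, then the left side of \eqref{clt} is
not tight, and \eqref{lil} is unbounded with positive probability.
\end{enumerate}
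\end{theorem}

\begin{remark}
Except in Lemma~\ref{Lpos}, the proofs of these theorems use only that $\iota$
is a bounded function of a rooted tree. Hence they apply to every additive
functional with a bounded toll function $f$, with $p(t):=\E f(\cT_t)$, provided
that the positivity of \eqref{gamma} is added as a hypothesis in
Theorem~\ref{T1}. The verifications of \eqref{B} in Sections
\ref{SPA}--\ref{Smary} are valid for every such $f$.
\end{remark}

\section{Three general lemmas}

In this section we assume only (A1)--(A4). The first lemma is of a standard
type.

\begin{lemma}\label{LZ}
$\|Z_t\|_q\le Ce^{\ga t}$ for every $q<\infty$.
\end{lemma}

\begin{proof}
We use induction on the integer $q$; the case $q=1$ follows from
\eqref{nerman}. Let $q\ge2$, let $Z_t^{(k)}$ count only the generations
$0,\dots,k$, and let $y_k:=\sup_t\E(e^{-\ga t}Z^{(k)}_t)^q$, so $y_0=1$. We have
$e^{-\ga t}Z_t^{(k+1)}\le1+\sum_ie^{-\ga\xi_i}B_i$. Here, given $\Xi$, the
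$B_i$ are independent, with $q$th moments at most $y_k$, and with lower moments
bounded by the induction hypothesis. Expanding the $q$th power gives
\[
y_{k+1}\le\hmu(q\ga)y_k+C\E\bigl(1+\hXi(\ga)\bigr)^q.
\]
Since $\hmu(q\ga)<1$, the sequence $y_k$ is bounded.
\end{proof}

The next lemma allows arbitrary dependence on the descendants.

\begin{lemma}\label{LR}
Let $\eta$ be a real or complex characteristic defined on all of $\mathbb R$,
with $\E\eta(u)=0$ for all $u$. Let $t\in\mathbb R$, let $j\ge0$ be an integer,
and put $a_q:=\sup_{t-j-1<u\le t-j}\|\eta(u)\|_q$. Then, for $q\ge2$,
\[
\Bigl\|\sum_{x:\,j\le\gs_x<j+1}\eta_x(t-\gs_x)\Bigr\|_q
\le C\bigl(e^{\ga j/2}a_2+e^{\ga j/q}a_q\bigr)\le 2Ce^{\ga j/2}a_q,
\]
where $C$ does not depend on $\eta$, $t$ or $j$.
\end{lemma}

\begin{proof}
Let $L_k$ be the set of individuals born in $[j,j+1)$ that have exactly $k$
proper ancestors born in that interval. The branching property applies to each
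$L_k$. Every member of $L_k$ is $k$ generations below a member of $L_0$. Hence
\eqref{gen} gives
\[
\E|L_k|\le\E|L_0|\,\mu^{*k}[0,1]\le Ce^{\ga j}\varrho^k.
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{LZ},
\[
\E|L_k|^{q/2}\le\bigl(\E|L_k|\,\E Z_{j+1}^{q-1}\bigr)^{1/2}
\le Ce^{\ga jq/2}\varrho^{k/2}.
\]
The terms with $x\in L_k$ are conditionally independent and centred, so
\eqref{ros} yields
\[
\E\Bigl|\sum_{x\in L_k}\eta_x(t-\gs_x)\Bigr|^q
\le C\varrho^{k/2}\bigl(e^{\ga jq/2}a_2^q+e^{\ga j}a_q^q\bigr).
\]
Take $q$th roots and sum over $k$.
\end{proof}

The third lemma reduces the study of $X_t$ to a grid of times.

\begin{lemma}\label{Lgrid}
Let $K$ be a sufficiently large integer. Then a.s., for all large $n$ and every
interval $[a,b]\subseteq[0,n+1]$ of length $2^{-Kn}$, at most one individual
gives birth during $(a,b]$, and
\[
\sup_{t\in[a,b]}|X_t-X_a|\le|X_b-X_a|+Cn.
\]
\end{lemma}

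\begin{proof}
Let $h:=2^{-Kn}$. Suppose that distinct individuals $y$ and $z$ give birth in
such an interval. We may assume that $y$ is not an ancestor of $z$. Let $x$ be
a child of $z$ born in the interval. Then $\gs_x,\gs_y\le n+1$, and $\Xi_y$ has
a point within distance $h$ of $\gs_x-\gs_y$.

For fixed potential individuals $x$ and $y$, with $y$ not a proper ancestor of
$x$, the process $\Xi_y$ is independent of $(\gs_x,\gs_y)$. Summing over such
pairs and using \eqref{holder}, we see that the event above has probability at
most $Ce^{Cn}h^{\delta_0}\E Z_{n+1}^2$. By \eqref{gen}, the probability that
$\cT_{n+1}$ has height at least $Kn$ is at most $e^{2\ga(n+1)}\varrho^{Kn}$.
Both bounds are summable for large $K$, so a.s.\ neither event occurs for large
$n$.

In that case, the $k(t)$ nodes born in $(a,t]$ are leaves with a common parent,
and the fringe tree changes for at most $Kn$ of the older nodes. Thus
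$X_t-X_a=k(t)\phi(0)+O(n)$ on $[a,b]$. The claim follows since $k(t)\le k(b)$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We assume \eqref{B} throughout this section.

\subsection{Moments and variance}

By \eqref{B} and \eqref{zeta},
\begin{equation}\label{z1}
|M(t)|+\|\zeta(t)\|_q\le Ce^{\theta t}.
\end{equation}
Let $t\ge0$ and $0\le h\le1$. The increments of $X$ and $\phi$ over $[t,t+h]$
are bounded by $CZ_{t+h}$, and vanish unless $\cT_{t+h}\ne\cT_t$. Hence
\eqref{zeta}, \eqref{holder} and Lemma~\ref{LZ} give
$\|\zeta(t+h)-\zeta(t)\|_2\le Ce^{Ct}h^{\delta_0/4}$. Take a weighted geometric
mean of this bound and \eqref{z1}. After increasing $\theta$ slightly, still
with $\theta<\ga/2$, we obtain for some $\delta\in(0,1)$
\begin{equation}\label{z2}
\|\zeta(t+h)-\zeta(t)\|_2\le Ch^\delta e^{\theta t}.
\end{equation}
This holds for $t<0$ too, because $\zeta$ vanishes on $(-\infty,0]$. We put
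$\kappa:=\ga/2-\theta>0$.

For $0\le s\le t$, let
\[
S_{s,t}:=\sum_{x\in\cC_s}\bX^{(x)}_{t-\gs_x},
\]
where $\bX^{(x)}$ is the copy of $\bX$ for the process started by $x$. Given
$\cF_s$, this is a finite sum of independent centred variables. By
\eqref{tele}, $\bX_t-S_{s,t}=\sum_{\gs_x\le s}\zeta_x(t-\gs_x)$.

Apply Lemma~\ref{LR} to the characteristics $\zeta(u)$, $\zeta(u+h)-\zeta(u)$
and $\zeta(u)\boldsymbol1\{u\ge t-s\}$, and sum the resulting geometric series
in $j$. By \eqref{z1} and \eqref{z2} we get, for $0\le h\le1$,
\begin{align}
\|\bX_t\|_q&\le Ce^{\ga t/2},&&t\in\mathbb R,\label{m1}\\
\|\bX_{t+h}-\bX_t\|_2&\le Ch^\delta e^{\ga t/2},&&t\in\mathbb R,\label{m2}\\
\|X_{t+h}-X_t\|_q&\le C\bigl(h^\delta+e^{-\kappa t}\bigr)e^{\ga t/2},
&&t\ge0,\ q>\ga/\theta,\label{m3}\\
\|X_t-S_{s,t}\|_2&\le Ce^{-\kappa(t-s)}e^{\ga t/2},&&0\le s\le t.\label{m4}
\end{align}

\begin{lemma}\label{Lvar}
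The integral \eqref{gamma} converges, and
$v(t):=e^{-\ga t}\Var X_t\to v_\infty:=\gamma^2/(\ga\beta)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
We have $\bX_t-\zeta(t)=\sum_i\bX^{(i)}_{t-\xi_i}$, summing over the children of
the root. Taking second moments gives the renewal equation
\[
v(t)=e^{-\ga t}\E\bigl[\zeta(t)\bigl(2\bX_t-\zeta(t)\bigr)\bigr]
+\int_0^tv(t-s)e^{-\ga s}\mu(\mathrm ds).
\]
The first term on the right is the integrand in \eqref{gamma}. It is continuous
by \eqref{z2} and \eqref{m2}, and $O(e^{-\kappa t})$ by \eqref{z1} and
\eqref{m1}. Hence it is directly Riemann integrable, and the key renewal
theorem applies.
\end{proof}

\begin{lemma}\label{Lpos}
$\gamma>0$.
\end{lemma}

\begin{proof}
Suppose that $\gamma=0$. Call a tree $T$ \emph{possible} at time $u$ if
$\P(\cT_u=T)>0$. By \eqref{holder}, this probability and $p(u)$ are continuous
in $u$.

\emph{Step 1. If $T$ and $T'$ are possible at the same time $u$ and
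$\iota(T)=\iota(T')$, then $I(T)-\nu|T|=I(T')-\nu|T'|$.}

Otherwise, by continuity, $\E\Var(X_{u'}\mid\iota(\cT_{u'}))\ge c$ for all $u'$
in some interval $[u,u+d]$ with $d>0$. Let $t:=s+u+d$. Condition on $\cF_s$ and
on which members of $\cC_s$ are essential at time $t$. This determines which of
the nodes born up to time $s$ are essential at time $t$. The subtrees rooted in
$\cC_s$ remain independent. Hence $\Var X_t\ge c\E n_s$, where $n_s$ is the
number of $x\in\cC_s$ with $\gs_x\le s+d$. Since
$\E(Z_{s+d}-Z_s)\le\E n_s\E Z_d$, \eqref{nerman} gives $\E n_s\ge ce^{\ga s}$
for large $s$. This contradicts $v_\infty=0$.

\emph{Step 2. If, with positive probability, the tree jumps from $T$ to $T'$ at
a time in an open interval $J$, then $T$ and $T'$ are both possible at some
$u\in J$.}

There are rationals $a<b$ in $J$ such that, with positive probability, this
jump occurs in $(a,b]$ and is the only jump there. Given that event, the jump
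time has a continuous distribution. Let $u$ be a median.

Applied to the first birth, Step 2 shows that $p$ is not identically $1$. Since
$p$ is continuous and $p(0)=1$, we have $0<\nu<1$. Steps 1 and 2 together show
that a.s.
\begin{equation}\label{star}
\text{every jump that leaves $\iota(\cT_t)$ unchanged leaves $X_t$ unchanged.}
\end{equation}

\emph{Step 3. Let $\ell(t)$ be the number of essential children of the root.
Then a.s.\ $\ell$ increases only from the value $0$.}

By Lemma~\ref{Lgrid}, at each jump a single individual gets some number $k\ge1$
of children. These are essential. The old nodes that change status form a path,
possibly empty, from the parent towards the root. Along it they alternately
lose and gain the property of being essential, starting with a loss. Thus $X_t$
changes by $k(1-\nu)$ if the path has an even number of nodes, and by
$k(1-\nu)-1$ otherwise.

If $\ell$ increases from a positive value, then the root keeps its status, and
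the path is either empty or ends with a gain. Hence $X_t$ changes by
$k(1-\nu)\ne0$, which contradicts \eqref{star}.

\emph{Step 4. The root a.s.\ never gets two children at the same time.}

At its first birth the root gets, say, $k$ children, and then $\ell=k$. By Step
3, $\ell$ cannot increase again before it reaches $0$. It decreases by one when
one of these $k$ children has its first child, which happens to all of them by
(A1). So a.s.\ the root becomes essential again. Hence there are $a<b$ such
that, with positive probability, $\iota(\cT_t)$ changes exactly once in
$(a,b]$, and does so from $0$ to $1$.

If the root had twins with positive probability, then with positive probability
both twins would behave in this way between the ages $a$ and $b$. Their changes
occur at different times, and the later one contradicts Step 3.

\emph{Step 5. Conclusion.}
By Step 4, applied to every individual, each birth has $k=1$. It changes $X_t$
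by $1-\nu$ or $-\nu$, so by \eqref{star} it changes $\iota(\cT_t)$. By Step 2,
the open set $D:=\{u>0:p(u)>0\}$ therefore meets every open interval in
$(0,\infty)$ of positive $U$-measure.

The density $\mu'*\mu'$ is lower semicontinuous, and hence positive on some
interval $(a,b)$. The intervals $(ja,jb)$, $j\ge1$, cover a half-line, which
thus lies in the support of $U$. So $D$ is dense in a half-line.

Consequently, on the event $N\ge2$, the open set $(D+\xi_1)\cap(D+\xi_2)$
contains a rational number. Hence $\P(\ell(t)\ge2)>0$ for some $t$. Since
$\ell$ changes by at most one at each jump, this contradicts Step 3.
\end{proof}

\subsection{Normal approximation and oscillations}

Let $Y_t:=X_t/(\gamma\sqrt{Z_t})$. The use of conditional Berry--Esseen bounds
to obtain laws of the iterated logarithm for branching processes goes back to
\cite{HL,As}; see also \cite{IKMlil}.

\begin{lemma}\label{Lnormal}
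Let $0\le s_k<t_k$ be deterministic, with $s_k/\log k\to\infty$ and
$(t_k-s_k)/\log k\to\infty$. There are $\cF_{t_k}$-measurable variables $Y_k^*$
such that a.s.\ $Y_{t_k}=(1+o(1))Y_k^*+o(1)$, and a.s., for all large $k$,
\[
\Delta_k:=\sup_y\bigl|\P(Y_k^*\le y\mid\cF_{s_k})-\Phi(y)\bigr|\le k^{-2}.
\]
\end{lemma}

\begin{proof}
Write $s=s_k$, $t=t_k$ and $d=(t-s)/2$, and let
\[
V_k:=e^{-\ga t}\Var(S_{s,t}\mid\cF_s)=\sum_{x\in\cC_s}e^{-\ga\gs_x}v(t-\gs_x).
\]
Since $v$ is bounded,
\[
|V_k-v_\infty W_s|\le W_s\sup_{u\ge d}|v(u)-v_\infty|
+C\sum_{x\in\cC_s:\,\gs_x>s+d}e^{-\ga\gs_x}.
\]
By (A2) and the bound $U[0,u]\le Ce^{\ga u}$, the last sum has expectation
\begin{align*}
&\int_{[0,s]}e^{-\ga u}\int_{s+d-u}^\infty e^{-\ga y}\mu(\mathrm dy)\,U(\mathrm du)\\
&\qquad\le C\int_{[0,s]}e^{-\ga u-c(s+d-u)}U(\mathrm du)\le Ce^{-cd}.
\end{align*}
This is summable in $k$. Hence $V_k\asto v_\infty W>0$. Similarly, \eqref{m4}
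gives $e^{-\ga t/2}(X_t-S_{s,t})\asto0$.

Let $Y_k^*:=e^{-\ga t/2}S_{s,t}/\sqrt{V_k}$, or $0$ if $V_k=0$. The first claim
follows because $\gamma^2e^{-\ga t}Z_t\asto v_\infty W$. By \eqref{m1}, the
conditional third absolute moments of the terms of $e^{-\ga t/2}S_{s,t}$ have
sum at most
\begin{equation}\label{third}
C\sum_{x\in\cC_s}e^{-3\ga\gs_x/2}\le Ce^{-\ga s/2}W_s.
\end{equation}
Thus \eqref{be} gives $\Delta_k\le Ce^{-\ga s/2}W_sV_k^{-3/2}$, and the second
claim follows.
\end{proof}

For integers $n\ge3$ and $l\ge0$, define
\[
\omega_{n,l}:=e^{-\ga n/2}\sup\bigl\{|X_t-X_{t'}|:
t,t'\in[n,n+1],\ |t-t'|\le2^{-l}\bigr\}.
\]

\begin{lemma}\label{Losc}
For every $\eps>0$,
\begin{gather}
\lim_{l\to\infty}\limsup_{n\to\infty}\P(\omega_{n,l}>\eps)=0,\label{o1}\\
\lim_{l\to\infty}\limsup_{n\to\infty}\frac{\omega_{n,l}}{\sqrt{\log n}}=0
\quad\text{a.s.}\label{o2}
\end{gather}
\end{lemma}

\begin{proof}
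Let $D_{n,j}$ be the maximum of $e^{-\ga n/2}|X_b-X_a|$ over the $2^j$ dyadic
intervals $[a,b]\subseteq[n,n+1]$ of length $2^{-j}$. Round $t$ and $t'$ down
to the dyadic grids of levels $Kn,Kn-1,\dots,l$. By Lemma~\ref{Lgrid}, a.s., for
all large $n$,
\begin{equation}\label{chain}
\omega_{n,l}\le4\sum_{j=l}^{Kn}D_{n,j}+Cne^{-\ga n/2}.
\end{equation}
By \eqref{m3}, for all sufficiently large $q$,
\begin{equation}\label{chain2}
\Bigl\|\sum_{j=l}^{Kn}D_{n,j}\Bigr\|_q
\le C\sum_{j=l}^{Kn}2^{j/q}\bigl(2^{-\delta j}+e^{-\kappa n}\bigr)
\le C\bigl(2^{-\delta l/2}+e^{-\kappa n/2}\bigr).
\end{equation}
This proves \eqref{o1}.

Next take $l=\lceil\log_2n\rceil$ and $q\ge4/\delta$ in \eqref{chain2}. The
$q$th moments are then summable in $n$, so the terms in \eqref{chain} with
$2^j\ge n$ have a sum that tends to $0$ a.s.

The terms with $2^j<n$ involve fewer than $2n$ intervals. Let $s:=n/2$. By
\eqref{m4} and the Borel--Cantelli lemma, a.s.\
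$e^{-\ga n/2}|X_t-S_{s,t}|\le e^{-\kappa n/4}$ at all their endpoints $t$, for
large $n$. For one such interval $[a,b]$, of length $2^{-j}$, we apply
\eqref{fn} to $e^{-\ga n/2}(S_{s,b}-S_{s,a})$, given $\cF_s$. By \eqref{m2},
and as in \eqref{third},
\[
A_2\le C2^{-2\delta j}W_s,\qquad A_3\le Ce^{-\ga n/4}W_s.
\]
Take $y=C_12^{-\delta j}\sqrt{W_s\log n}$ with $C_1$ large. The bound in
\eqref{fn} is then at most $2n^{-3}+Cn^3e^{-\ga n/4}W_s^{-1/2}$. This is
$O(n^{-3})$ on the event $\{W_s\ge1/n\}\in\cF_s$, which a.s.\ holds for all
large $n$. A union bound and the Borel--Cantelli lemma show that a.s., for large
$n$ and all $j$ with $2^j<n$,
\[
D_{n,j}\le C_12^{-\delta j}\sqrt{W_s\log n}+2e^{-\kappa n/4}.
\]
Hence the $\limsup$ in \eqref{o2} is at most $C2^{-\delta l}\sqrt W$.
\end{proof}

\subsection{The limit theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemmas \ref{Lvar} and \ref{Lpos} show that $0<\gamma<\infty$. We will use the
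identity
\begin{equation}\label{diff}
Y_t-Y_{t'}=\frac{X_t-X_{t'}}{\gamma\sqrt{Z_t}}
+Y_{t'}\Bigl(\sqrt{Z_{t'}/Z_t}-1\Bigr).
\end{equation}

\emph{The central limit theorem.}
Every sequence of times tending to infinity has a subsequence with $t_k\ge k$.
Lemma~\ref{Lnormal} applies to it, with $s_k=t_k/2$. It follows that
\begin{equation}\label{mix}
\P(\{Y_t\le y\}\cap B)\to\Phi(y)\P(B),\qquad t\to\infty,
\end{equation}
for every $B\in\bigcup_s\cF_s$. By approximation, \eqref{mix} holds for all $B$
in the generated $\sigma$-field, and $\Theta$ is measurable with respect to
that $\sigma$-field.

Let $h:=2^{-l}$ and $\tau'_n:=\ga^{-1}\log n+h\lfloor\Theta/h\rfloor$, and put
$Y_t:=0$ for $t<0$. Applying \eqref{mix} to the countably many events
$\{\lfloor\Theta/h\rfloor=i\}$, we get $Y_{\tau'_n}\dto N(0,1)$. By \eqref{tau},
a.s.\ $|\tau(n)-\tau_n'|\le2h$ for large $n$. Moreover, with probability
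arbitrarily close to $1$, both times lie in a bounded number of deterministic
unit intervals around $\ga^{-1}\log n$. Thus \eqref{diff}, \eqref{o1} and
\eqref{nerman} give, for every $\eps>0$,
\[
\lim_{l\to\infty}\limsup_{n\to\infty}
\P\bigl(|Y_{\tau(n)}-Y_{\tau'_n}|>\eps\bigr)=0.
\]
Hence $Y_{\tau(n)}\dto N(0,1)$, which is \eqref{clt}.

\emph{The law of the iterated logarithm.}
Let $R_t:=Y_t/\sqrt{2\log t}$ and $0<\eps<1$. Apply Lemma~\ref{Lnormal} with
$t_k=k2^{-l}$ and $s_k=t_k/2$. We have
\[
\P\bigl(|Y_k^*|>\sqrt{2(1+\eps)\log k},\ \Delta_k\le k^{-2}\bigr)
\le2k^{-1-\eps}+2k^{-2}.
\]
By the Borel--Cantelli lemma, a.s.\ $\limsup_k|R_{k2^{-l}}|\le1$ for every $l$.
By \eqref{o2} and \eqref{nerman}, it follows that
$\limsup_{t\to\infty}|R_t|\le1$ a.s. Then \eqref{diff} and \eqref{o2} show that
a.s.
\begin{equation}\label{slow}
R_t-R_{t'}\to0\qquad\text{whenever }t\to\infty\text{ and }t-t'\to0.
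\end{equation}

For the lower bound, take $t_k=k^{1+\eps}$ and $s_k=t_{k-1}$. The event
$B_k:=\{Y_k^*>\sqrt{2(1-\eps)\log k}\}$ belongs to $\cF_{t_k}$, and a.s.\
$\P(B_k\mid\cF_{t_{k-1}})\ge1/k$ for large $k$. By L\'evy's conditional
Borel--Cantelli lemma, a.s.\ infinitely many $B_k$ occur. Hence
$\limsup_tR_t\ge\sqrt{(1-\eps)/(1+\eps)}$. So $\limsup_tR_t=1$ a.s., and in the
same way $\liminf_tR_t=-1$.

By \eqref{tau}, $\tau(n+1)-\tau(n)\to0$. Thus \eqref{slow} shows that
$R_{\tau(n)}$ has upper limit $1$, lower limit $-1$, and increments tending to
$0$. Its set of limit points is therefore $[-1,1]$. This completes the proof,
since $\log\log|T_n|\sim\log\tau(n)$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We split the mean into an exponential polynomial and a remainder, as in
\cite{IKM}, and apply Lemma~\ref{LR} to both parts.

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $\theta\in(\theta_0,\ga/2)$ such that $\hmu(z)\ne1$ for
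$\theta\le\Re z<\ga/2$. By (A3), \eqref{mom} and H\"older's inequality,
$e^{-\theta t}\mu'(t)\in L^1\cap L^{r_1}$ for some $r_1\in(1,2]$. By the
Hausdorff--Young inequality, some power $\hmu^k$ is integrable on every
vertical line in $\Re z\ge\theta$.

The measure $\sum_{j\ge k}\mu^{*j}$ has Laplace transform $\hmu^k/(1-\hmu)$.
Invert it on $\Re z=2\ga$, and move the line of integration to $\Re z=\theta$.
This shows that the measure has the density
\[
\sum_{\Re\gl\ge\ga/2}\Res_{z=\gl}\frac{e^{zt}}{1-\hmu(z)}+O(e^{\theta t}).
\]
Furthermore, $\mu^{*j}[0,t]=O(e^{\theta t})$ for $j<k$, and
\[
\int_0^te^{z(t-s)}(p(s)-\nu)\dd s=e^{zt}\bigl(\widehat p(z)-\nu/z\bigr)+O(1)
\]
uniformly on small circles around the roots $\gl$. Consequently,
\begin{equation}\label{Mexp}
M(t)=\sum_{\Re\gl\ge\ga/2}\Res_{z=\gl}e^{zt}G(z)+O(e^{\theta t}),\qquad t\ge0.
\end{equation}

(i): The sum in \eqref{Mexp} vanishes. Hence
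$|\E[X_t\mid\Xi]|\le C+Ce^{\theta t}\hXi(\theta)$, and \eqref{B} follows from
\eqref{mom}.

(ii): For all real $t$, let
\[
M_0(t):=\sum_{\gl\in\Lambda}\Res_{z=\gl}e^{zt}G(z),\qquad M_1(t):=M(t)-M_0(t).
\]
Fix $\theta_1>\ga/2$ smaller than $\Re\gl$ for all $\gl\in\Lambda$. Then
$|M_1(t)|\le Ce^{\theta_1t}$ on all of $\mathbb R$. Write
$\zeta=\zeta_0+\zeta_1$, where for all real $t$
\begin{align*}
\zeta_0(t)&:=\sum_iM_0(t-\xi_i)-M_0(t),\\
\zeta_1(t)&:=\phi(t)+\sum_iM_1(t-\xi_i)-M_1(t).
\end{align*}
The mean of $\zeta_0(t)$ is a sum of residues of the analytic function
$e^{zt}(\hmu(z)-1)G(z)$. Hence $\zeta_0$ is centred, and so is $\zeta_1$. By
\eqref{mom}, $\|\zeta_1(t)\|_q\le Ce^{\theta_1t}$. By Lemma~\ref{LR}, the series
$Z_t^{\zeta_1}$, summed in blocks $j\le\gs_x<j+1$, converges in $L^q$, and
$\|Z_t^{\zeta_1}\|_q\le Ce^{\theta_1t}$.

The function $\zeta_0(t)$ is a finite sum of terms $Bt^de^{\gl t}$, where
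$\gl\in\Lambda$ and $B$ is a centred function of $\Xi$ with all moments finite.
Since $\Re\gl>\ga/2$, Lemma~\ref{LR} shows that each series
$\sum_x\gs_x^de^{-\gl\gs_x}B_x$ converges in the same sense, to a centred limit.
Hence
\[
H(t):=M_0(t)+Z_t^{\zeta_0}=\sum_{\gl\in\Lambda}P_\gl(t)e^{\gl t}
\]
for random polynomials $P_\gl$ with the stated means. By \eqref{tele},
$\|X_t-H(t)\|_q\le Ce^{\theta_1t}$ for every $q$.

Fix $K$ as in Lemma~\ref{Lgrid}, with $2^K>e^\ga$, and let $\eps>0$. Use
Markov's inequality with $q$ large, and the Borel--Cantelli lemma. Then a.s., for
large $n$, we have $|X_t-H(t)|\le e^{(\theta_1+\eps)n}$ at all
$t\in[n,n+1]\cap2^{-Kn}\mathbb Z$. Between adjacent grid points, $H$ varies by
$O(1)$. Since $\theta_1$ can be taken arbitrarily close to $\ga/2$,
Lemma~\ref{Lgrid} gives
\begin{equation}\label{XH}
X_t=H(t)+O\bigl(e^{(\ga/2+\eps)t}\bigr)\qquad\text{a.s., for every }\eps>0.
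\end{equation}
Now take $t=\tau(n)$ and use \eqref{tau}.

(iii): Since $\E H=M_0\not\equiv0$, some terms $t^de^{\gl t}$ of $H$ have
coefficients that are not a.s.\ zero. Among these, first maximize $b:=\Re\gl$,
and then $d$. By \eqref{XH}, $t^{-d}e^{-bt}X_t=Q(t)+o(1)$ a.s., where $Q$ is a
random trigonometric polynomial with $\P(Q\not\equiv0)>0$.

If either assertion of (iii) were false, then \eqref{lil} would be tight. Since
$b>\ga/2$, this and \eqref{tau} would give $Q(\ga^{-1}\log n+\Theta)\to0$ in
probability. As $Q$ is Lipschitz, $Q(t+\Theta)\to0$ in probability as
$t\to\infty$. Then $u^{-1}\int_0^u(|Q(t+\Theta)|^2\wedge1)\dd t\to0$ in mean as
$u\to\infty$. But a nonzero trigonometric polynomial is bounded and has
positive mean square. This contradicts Fatou's lemma.
\end{proof}

\section{Preferential attachment trees}\label{SPA}

Let each new node attach to an existing node of outdegree $k$ with probability
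proportional to $w_k$. The resulting tree with $n$ nodes is $T_n$ for $\psi=1$
and the process in which an individual with $k$ children gets another at rate
$w_k$ \cite[Section 6]{HJ}. Here
\begin{equation}\label{pamu}
\mu'(t)=\E w_{\Xi[0,t]},\qquad
\hmu(z)=\sum_{n\ge0}\prod_{j=0}^n\frac{w_j}{w_j+z}.
\end{equation}

\begin{theorem}\label{TPA}
The hypotheses, and thus the conclusions, of Theorem~\ref{T1} hold in each of
the following cases.
\begin{enumerate}
\item[(i)] $w_k=\chi k+\rho$, with $\chi,\rho>0$.
\item[(ii)] $w_k$ is nonnegative and nonincreasing, and $w_1>0$.
\item[(iii)] $w_k$ is positive and concave, and $w_1\le2w_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): Here $\mu'(t)=\rho e^{\chi t}$, $\hmu(z)=\rho/(z-\chi)$ and
$\ga=\chi+\rho$. Condition \eqref{mom} fails when $\chi\ge\rho$, so we verify
\eqref{B} directly. We use the classical mixed Poisson representation of a
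linear birth process. There is a Gamma variable $\Gamma$, with shape
$\rho/\chi$ and mean $1$, such that given $\Gamma$, $\Xi$ is a Poisson process
with intensity $\Gamma\mu$. The conditional cumulants of $\hXi(s)$ are
$\Gamma\hmu(js)$, $j\ge1$, so $\hXi(s)$ has all moments for $s>\chi$. Thus
(A1)--(A5) hold.

The measure $U$ has a unit atom at $0$ and density $\rho e^{\ga t}$. Since
$\ga\widehat p(\ga)=\nu$,
\[
M(t)=p(t)-\nu-\rho\int_t^\infty e^{\ga(t-s)}(p(s)-\nu)\dd s=O(1).
\]
Given $\Gamma$, the sum $\sum_iM(t-\xi_i)$ has mean
$\Gamma\,(\mu*M)(t)=\Gamma\,(M(t)-p(t)+\nu)=O(\Gamma)$, and each higher cumulant
is $O(\Gamma e^{\chi t})$. Its conditional central moment of even order $q$ is
therefore at most $C(1+\Gamma e^{\chi t})^{q/2}$. This gives \eqref{B} with
$\theta=\chi/2<\ga/2$.

(ii) and (iii): We use Theorem~\ref{T2}(i). By coupling the exponential waiting
times, increasing the weights increases $\hXi(s)$ for $s>0$. In case (ii),
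comparison with a Poisson process gives (A1)--(A5) and \eqref{mom}.

In case (iii), we may by (i) exclude the sequence $w_k=(k+1)w_0$. Then
$d_k:=w_{k+1}-w_k$ decreases to some $a\in[0,w_0)$. Comparison with linear
weights shows that $\hXi(s)$ has all moments for $s>a$, and that
$\mu'(t)\le Ce^{Ct}$. Moreover, $ak+w_0\le w_k\le(k+1)w_0$, and the second
inequality is strict for large $k$. Hence $\hmu(a+w_0)\ge1>\hmu(2w_0)$. So $\ga$
exists and
\[
2a<a+w_0\le\ga<2w_0.
\]
Again (A1)--(A5) and \eqref{mom} hold.

To locate the roots of $\hmu(z)=1$, let
$h_k:=\sum_{n\ge k}\prod_{j=k}^nw_j/(w_j+\ga)$, so that $h_0=1$. We claim that
\begin{equation}\label{hazard}
bh_k\le w_k\quad\text{for all }k,\text{ for some }b>\ga/2.
\end{equation}
In case (ii), bounding $h_k$ by a geometric series gives this with $b=\ga$. In
case (iii), we have $w_{k+j}\le w_k+jd_k$, so comparison with linear weights
gives $(\ga-d_k)h_k\le w_k$. Hence
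\[
w_kh_{k+1}=(w_k+\ga)h_k-w_k\le(w_k+d_k)h_k=w_{k+1}h_k.
\]
So $h_k/w_k$ is nonincreasing, and \eqref{hazard} holds with $b=w_0$.

We finish with an Enestr\"om--Kakeya argument; see \cite{BL} for the use of
hazard rates in discrete renewal theory. By the Markov property,
\[
F(t):=\int_t^\infty e^{-\ga s}\mu(\mathrm ds)=e^{-\ga t}\E h_{\Xi[0,t]}.
\]
By \eqref{pamu} and \eqref{hazard}, $-F'\ge bF$. Thus $F_1(t):=e^{bt}F(t)$ is
nonnegative and nonincreasing, with $F_1(0)=1$. If $\Re z\ge\ga/2$, then
$u:=z-\ga+b$ has positive real part, and two integrations by parts give
\[
1-\hmu(z)=(z-\ga)\intoo e^{-ut}F_1(t)\dd t
=\frac{z-\ga}u\Bigl(1-\intoo e^{-ut}|F_1'(t)|\dd t\Bigr).
\]
The last integral has modulus less than $1$. Hence $\ga$ is the only root with
$\Re z\ge\ga/2$.
\end{proof}

\begin{example}
Case (ii) contains the random recursive tree ($w_k=1$), the binary search tree
($w_k=(2-k)_+$), and all the linear models with $\chi<0$ considered in
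\cite{J}. Cases (ii) and (iii) together contain the power weights $w_k=(k+1)^s$
for every $s\le1$. These are all the powers for which the branching process
does not explode.
\end{example}

\section{Extended binary search trees}\label{SXBST}

Here each individual has exactly two children, born together at an $\Exp(1)$
age. Thus $\hXi(s)\le2$ for $s\ge0$, and $\hmu(z)=2/(1+z)$ equals $1$ only at
$z=1$. By Theorem~\ref{T2}(i), the conclusions of Theorem~\ref{T1} hold,
whether $n$ counts all nodes, internal nodes or external nodes.

\section{$m$-ary search trees}\label{Smary}

Let $T_n$ be the random $m$-ary search tree with $n$ keys, where $m\ge3$. In
the corresponding process, the $m$ children of the root are born at the times
$S+E_i$. Here $S$ is a sum of exponential variables with rates $2,\dots,m-1$,
each $E_i$ is $\Exp(1)$, and all these variables are independent. The weight is
the number of keys in the node, and is bounded; see \cite[Section 8]{J}.
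Conditions (A1)--(A5) and \eqref{mom} hold, with $\ga=1$ and
\[
\hmu(z)=\frac m{1+z}\E e^{-zS}=\frac{m!}{(z+1)\cdots(z+m-1)}.
\]
Let $\gl$ be a root of $\hmu(z)=1$ other than $1$ with maximal real part, taken
with nonnegative imaginary part. It is well known that $\Re\gl<1/2$ for
$m\le26$ and $\Re\gl>1/2$ for $m\ge27$ \cite{MP,CH}. To obtain a transition for
the independence number, we must also show that the numerator of $G$ does not
vanish at $\gl$.

\begin{theorem}\label{Tm}
If $m\le26$, then the conclusions of Theorem~\ref{T1} hold. If $m\ge27$, then
there is a complex random variable $V$, with $V\ne0$ a.s., such that
\[
I(T_n)-\nu|T_n|=\Re\bigl(Vn^\gl\bigr)+o\bigl(n^{\Re\gl}\bigr)\qquad\text{a.s.}
\]
\end{theorem}

\begin{proof}
The first part follows from Theorem~\ref{T2}(i). Let $m\ge27$, and write
$\gl=x+\mathrm iy$, so that $1/2<x<1$.

In the closed first quadrant, the set $|\hmu(z)|=1$ is a curve starting at $1$.
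Along it the real part strictly decreases, the imaginary part increases, and
$\sum_{j=1}^{m-1}\arg(z+j)$ increases continuously from $0$. Hence $\gl$ and
$\bar\gl$ are the only roots with real part $x$, and
\[
\sum_{j=1}^{m-1}\arctan\frac y{j+x}=2\pi.
\]
This sum is at most $y\sum_{j=1}^{m-1}(j+\frac12)^{-1}\le y\log m$. If $y\ge3$,
it would be at least $\int_2^{28}\arctan(3/s)\dd s>7$. Thus
\begin{equation}\label{ybounds}
2\pi/\log m\le y<3.
\end{equation}
The root is simple, since $\sum_j(\gl+j)^{-1}\ne0$.

Let $g(t):=1-\E p(t-E_1)$. This is the probability that, $t$ time units after
$S$, child $1$ is either unborn or not essential. It is unborn with probability
$e^{-t}$. The time from $S$ until it has a child of its own is a sum of
independent exponential variables with rates $1,\dots,m$, and thus has
distribution function $(1-e^{-t})^m$. Since leaves are essential,
\begin{equation}\label{gbounds}
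e^{-t}\le g(t)\le A(e^{-t}),\qquad\text{where }A(s):=s+(1-s)^m\le1.
\end{equation}
Put $J(z):=\intoo e^{-zt}\bigl(g(t)^m-e^{-mt}\bigr)\dd t$. Taking Laplace
transforms in $1-p(t)=\E[1-g(t-S)^m;\,S\le t]$, we get
\[
1-z\widehat p(z)=\hmu(z)\,\frac{1+z}m\Bigl(\frac m{m+z}-zJ(z)\Bigr).
\]
Subtracting the value at $z=1$ from the value at $z=\gl$ gives
\begin{equation}\label{key}
m\bigl(\nu-\gl\widehat p(\gl)\bigr)
=\frac{m(m-1)(\gl-1)}{(m+1)(m+\gl)}-\gl(1+\gl)J(\gl)+2J(1).
\end{equation}

The function $A$ is convex, with $A(0)=1$, $A(1/m)\le1/27+1/e<1/2$ and
$A(1/2)<0.6$. Hence $A(s)\le1-ms/2$ on $[0,1/m]$, and $A(s)\le0.6$ on
$[1/m,1/2]$. On $[1/2,1]$ we have $A(s)^m-s^m\le m2^{-m}$. By \eqref{gbounds},
for $\Re z\ge1/2$,
\[
|J(z)|\le\int_0^1\frac{A(s)^m-s^m}{\sqrt s}\dd s
\le\frac{\sqrt{2\pi}}m+2\bigl(0.6^m+m2^{-m}\bigr)<\frac{2.6}m.
\]
By \eqref{ybounds}, $|\gl(1+\gl)|+2\le\sqrt{130}+2<13.5$. So the last two terms
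of \eqref{key} contribute less than $36/m$ in modulus. Since $|m+\gl|\le m+2$
and $m/\log m>8$, the first term has modulus at least
\[
\frac{m(m-1)}{(m+1)(m+2)}\cdot\frac{2\pi}{\log m}>\frac{5.4}{\log m}>\frac{43}m.
\]
Thus \eqref{key} is nonzero, and $\gl$ is a simple pole of $G$.

The polynomial $P_\gl$ constructed in the proof of Theorem~\ref{T2} is then a
random constant, with $\E P_\gl\ne0$ and $P_{\bar\gl}=\overline{P_\gl}$.
Theorem~\ref{T2}(ii) and \eqref{tau} give the expansion, with
$V:=2P_\gl e^{\gl\Theta}$.

Finally, $X_t=\sum_iX^{(i)}_{t-\xi_i}+O(1)$. Comparing the coefficients of
$e^{\gl t}$ in \eqref{XH} gives
\[
P_\gl=e^{-\gl S}\sum_{i=1}^me^{-\gl E_i}P_\gl^{(i)},
\]
where the $P_\gl^{(i)}$ are independent copies of $P_\gl$, independent of $\Xi$.
The variables $e^{-\gl E_i}$ are independent and have no atoms. Hence, up to a
null event, $P_\gl=0$ only if all $P^{(i)}_\gl=0$. So
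$\P(P_\gl=0)=\P(P_\gl=0)^m$. This probability is less than $1$, and is
therefore $0$.
\end{proof}

\end{document}
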